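\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{d^\bot}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\SC}{M_{\mathrm{SC}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Semicircle Law for\\ Random Matrices from Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Chan, Kung and Xiong that the normalized Gram matrix of distinct random codewords from a linear code obeys Wigner's semicircle law. As in the later proof of Chan and Xiong, the only condition needed on the codes is dual distance at least 5. We add the codewords one at a time and follow a single diagonal entry of the resolvent, whose mean error is divided by four at each step, up to a small additive term. The proof needs no path counting, no reduction to independent codewords, no eigenvalue interlacing and no separate concentration step for the spectrum.
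\end{abstract}

\section{Introduction}

The limit laws of random matrix theory often survive when the entries of the matrix are far from independent. Linear codes over finite fields supply striking examples, since a codeword of length $n$ may be determined by only $O(\log n)$ random bits. Babadi and Tarokh \cite{BT} studied the Gram matrix of a set of random codewords as a test of the ``group randomness'' of a code. Xia and Xiong \cite{XX} showed that dual distance at least 5 leads to the Marchenko-Pastur law when the number of codewords is proportional to the length.

This paper concerns the case of far fewer codewords. For matrices with i.i.d. entries the limit in this regime is the semicircle law, by a theorem of Bai and Yin \cite{BY}. We first fix the notation for its counterpart for codes.

Let $\C$ be a linear code of length $n$ over $\Fq$, with $N$ codewords. Its dual distance $\db$ is the least Hamming weight of a nonzero word of $\C^\bot$. Let $\psi$ be the standard additive character of $\Fq$, and attach to each $\bc=(c_1,\ldots,c_n)\in\C$ the row vector
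\[
\ep(\bc)=(\psi(c_1),\ldots,\psi(c_n))\in\bC^n .
\]
Draw $(\bc_1,\ldots,\bc_p)$ uniformly from the $p$-tuples of distinct codewords, let $\Phi$ be the $p\times n$ matrix with rows $\ep(\bc_1),\ldots,\ep(\bc_p)$, and put
\[
H=\sqrt{\frac np}\left(\frac1n\Phi\Phi^*-I_p\right).
\]
If $\lambda_1,\ldots,\lambda_p$ are the eigenvalues of $H$, we write
\[
\mu_\C=\frac1p\sum_{j=1}^p\delta_{\lambda_j},\qquad M_\C(x)=\mu_\C((-\infty,x])
\]
for its spectral measure and its empirical spectral distribution. The semicircle law $\sigma$ has density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$, and $\SC$ denotes its distribution function.

Now take a sequence of codes $\C_i$, with parameters $n_i,N_i,\db_i$ and sample sizes $p_i$. Chan, Kung and Xiong proved the following in \cite[Theorem 2]{CKX}.

\begin{theorem}\label{thm:CKX}
Let $p_i\to\infty$ and $n_i/p_i\to\infty$. Suppose that

(i) $N_i/n_i\to\infty$;

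(ii) $\db_i\ge5$ for all $i$;

(iii) for some constant $c$, we have $|\langle v,v'\rangle|\le c\sqrt{n_i}$ for all $i$ and all distinct $v,v'\in\ep(\C_i)$.

\noindent Then $M_{\C_i}(x)\to\SC(x)$ in probability for every $x\in\R$.
\end{theorem}

Their proof estimates the mean and the variance of every moment of $\mu_\C$. It relies on the analysis of closed paths in \cite{XX} and on several inclusion-exclusion arguments. Chan and Xiong \cite[Theorem 1]{CX} then gave a proof by the Stieltjes transform, which also removed (i) and (iii). Theirs is the simplest earlier proof known to us. We prove the theorem in this stronger form.

\begin{theorem}\label{thm:main}
Let $p_i\to\infty$ and $n_i/p_i\to\infty$, and suppose that $\db_i\ge5$ for all $i$. Then $M_{\C_i}(x)\to\SC(x)$ in probability for every $x\in\R$.
\end{theorem}

Theorem \ref{thm:main} contains Theorem \ref{thm:CKX}. Our contribution is its proof, which comes down to the recursion
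\[
e_{\ell+1}\le\frac14\left(e_\ell+\frac2{\sqrt p}+\sqrt{\frac pn}+\frac{p-\ell}{2p}\right).
\]
Here $e_\ell$ is the mean distance from the Stieltjes transform of $\sigma$ to a diagonal entry of the resolvent built from the first $\ell$ codewords. Summing a geometric series then gives a bound with explicit constants that does not depend on the field (Theorem \ref{thm:est}).

The ingredients are classical. Comparing a resolvent with that of a minor through the Schur complement is a textbook method \cite[Section 2.4]{Tao}, and it is also the starting point of \cite{CX}. That control of quadratic forms can replace independence within a row is the theme of Bai and Zhou \cite{BZ} and Yaskov \cite{Yas}. That the Schur recursion contracts far from the real axis is also well known; Bordenave and Lelarge \cite{BL}, for example, use it to solve the resolvent equation of a random tree. The simplification comes from running this contraction along the number of codewords, in mean absolute value, and directly in the model of distinct codewords.

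In Section \ref{sec:pre} we compare our steps with those of \cite{CX} and prove the one lemma about codes that we need. Section \ref{sec:est} contains the recursion, and Theorem \ref{thm:main} follows at once in Section \ref{sec:main}. Two textbook facts on Stieltjes transforms are proved in Section \ref{sec:app}, so that no result from random matrix theory is assumed. Section \ref{sec:con} closes with two questions.

\section{Preliminaries}\label{sec:pre}

From now on $\C$ has dual distance $\db\ge5$. The Stieltjes transform of a probability measure $\mu$ on $\R$ is $s_\mu(z)=\int(x-z)^{-1}\dd\mu(x)$. We use it only on the set
\[
Z=\{z\in\bC:\ \operatorname{Re}z=0,\ |z|\ge2\},
\]
where
\begin{equation}\label{eq:Z}
|x-z|\ge\max\{2,|x|\}\qquad(x\in\R,\ z\in Z).
\end{equation}
For $z\in Z$ the transform $m=s_\sigma(z)$ of the semicircle law satisfies $|m|\le\frac12$, by (\ref{eq:Z}), and the familiar identity (see Section \ref{sec:app})
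\begin{equation}\label{eq:m}
m\,(z+m)=-1.
\end{equation}

\subsection{Outline of the main steps in \cite{CX}}

This subsection serves only for comparison. Before appealing to the continuity theorem for Stieltjes transforms, the proof in \cite{CX} takes four steps.
\begin{enumerate}
\item The sphere-packing bound is used to replace distinct codewords by independent ones.
\item The expectation $\E s_{\mu_\C}(z)$ is shown to satisfy a perturbed form of (\ref{eq:m}). This is the main technical part. Its tools include the Schur complement, eigenvalue interlacing, and the mixed moments of order two and four of a random codeword.
\item The perturbed equation is solved and the correct root is identified.
\item McDiarmid's inequality shows that $s_{\mu_\C}(z)$ is close to its expectation, and a lattice argument makes the convergence locally uniform in $z$.
\end{enumerate}

Of all this we keep only the Schur complement and the mixed moments, the latter in the form of Lemma \ref{le:code}. Step 1 disappears because we only need an upper bound for the mean of a nonnegative function of the next codeword, and excluding the earlier codewords costs at most a factor 2. The recursion replaces Steps 2 and 3. It compares each resolvent with $m$ rather than with another resolvent, so there is no interlacing and no perturbed equation. Step 4 disappears because the absolute value is inside the expectation from the start.

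\subsection{Two lemmas}

The first lemma is the usual variance bound for a quadratic form in four-wise independent variables. It is the only place where the structure of the code enters.

\begin{lemma}\label{le:code}
We have $N\ge\binom n2$, and for every complex $n\times n$ matrix $A$,
\[
\frac1N\sum_{\bc\in\C}\bigl|\ep(\bc)A\,\ep(\bc)^*-\tr A\bigr|^2\le2\tr(AA^*).
\]
\end{lemma}

\begin{proof}
For $1\le a<b\le n$ let $\chi_{ab}(\bc)=\psi(c_a-c_b)$. For two different such pairs we have $\chi_{ab}(\bc)\overline{\chi_{a'b'}(\bc)}=\psi(\bu\cdot\bc)$, where $\bu\in\Fq^n$ has weight at most 4, and $\bu\neq\mathbf{0}$ because $\{a,b\}\ne\{a',b'\}$. Thus $\bu\notin\C^\bot$, so $\bu\cdot\bc$ takes all values of $\Fq$ equally often on $\C$, and $\psi(\bu\cdot\bc)$ has mean zero. Hence the $\binom n2$ functions $\chi_{ab}$ are orthonormal for the uniform measure on $\C$, and in particular $N\ge\binom n2$. Moreover
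\[
\ep(\bc)A\,\ep(\bc)^*-\tr A=\sum_{a<b}A_{ab}\,\chi_{ab}(\bc)+\sum_{a<b}A_{ba}\,\overline{\chi_{ab}(\bc)}.
\]
The two sums have mean squares $\sum_{a<b}|A_{ab}|^2$ and $\sum_{a<b}|A_{ba}|^2$. Now use $|\alpha+\beta|^2\le2|\alpha|^2+2|\beta|^2$.
\end{proof}

The second lemma is a form of the standard continuity theorem. Its proof is recalled in Section \ref{sec:app}.

\begin{lemma}\label{le:cont}
Let $\mu_i$ be random probability measures on $\R$ such that $\E|s_{\mu_i}(z)-s_\sigma(z)|\to0$ for every $z\in Z$. Then $\mu_i((-\infty,x])\to\SC(x)$ in probability for every $x\in\R$.
\end{lemma}

\section{The Stieltjes Transform Estimate}\label{sec:est}

In this section we prove the following bound.

\begin{theorem}\label{thm:est}
If $\db\ge5$ and $1\le p\le n/4$, then for every $z\in Z$,
\[
\E\bigl|s_{\mu_\C}(z)-s_\sigma(z)\bigr|\le\frac1{\sqrt p}+\sqrt{\frac pn}.
\]
\end{theorem}

\subsection{Problem setting up}

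Fix $z\in Z$, and write $m=s_\sigma(z)$ and $\tau=\sqrt{p/n}\le\frac12$. For $1\le\ell\le p$ let $\Phi_\ell$ consist of the first $\ell$ rows of $\Phi$, and put
\[
G_\ell=\frac1n\Phi_\ell\Phi_\ell^*,\qquad H_\ell=\frac1\tau(G_\ell-I_\ell),\qquad R_\ell=(H_\ell-zI_\ell)^{-1}.
\]
Thus $H_\ell$ is the upper left $\ell\times\ell$ block of $H$, and $s_{\mu_\C}(z)=\frac1p\tr R_p$. As $H_\ell$ is Hermitian, (\ref{eq:Z}) gives the operator norm bounds
\begin{equation}\label{eq:norm}
\|R_\ell\|\le\tfrac12,\qquad\|R_\ell H_\ell\|\le1.
\end{equation}
Permuting $\bc_1,\ldots,\bc_\ell$ preserves their joint law and permutes the diagonal entries of $R_\ell$ accordingly. Therefore
\[
e_\ell:=\E\bigl|(R_\ell)_{jj}-m\bigr|
\]
does not depend on $j\in\{1,\ldots,\ell\}$.

The diagonal of $H$ is zero, so for $\ell<p$,
\[
H_{\ell+1}=\begin{pmatrix}H_\ell&h\\ h^*&0\end{pmatrix},\qquad h=\frac1{\sqrt{np}}\,\Phi_\ell\,\ep(\bc_{\ell+1})^*.
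\]
Write the last column of $R_{\ell+1}$ as $\binom wr$, where $r$ is the last diagonal entry. Then $(H_\ell-zI_\ell)w+rh=0$ and $h^*w-zr=1$. Eliminating $w$ gives the Schur complement formula
\begin{equation}\label{eq:schur}
r\,(z+Q_\ell)=-1,\qquad Q_\ell:=h^*R_\ell h.
\end{equation}
We set $Q_0=\tr R_0=e_0=0$, so that (\ref{eq:schur}) also holds for $\ell=0$.

\subsection{Study of $Q_\ell$}

\begin{lemma}\label{le:Q}
For $0\le\ell<p$ we have
\[
\E\left|Q_\ell-\frac1p\tr R_\ell\right|\le\frac2{\sqrt p}+\tau.
\]
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. Then $Q_\ell=\ep(\bc_{\ell+1})A\,\ep(\bc_{\ell+1})^*$, where $A=\frac1{np}\Phi_\ell^*R_\ell\Phi_\ell$ depends only on $\bc_1,\ldots,\bc_\ell$. Put
\[
B=R_\ell G_\ell=G_\ell R_\ell=R_\ell+\tau R_\ell H_\ell .
\]
By (\ref{eq:norm}), $\|B-R_\ell\|\le\tau$ and $\|B\|\le1$. Since the trace is cyclic,
\begin{equation}\label{eq:A}
\left|\tr A-\frac1p\tr R_\ell\right|=\frac{|\tr(B-R_\ell)|}{p}\le\tau,
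\qquad
\tr(AA^*)=\frac{\tr(BB^*)}{p^2}\le\frac1p.
\end{equation}
Given $\bc_1,\ldots,\bc_\ell$, the codeword $\bc_{\ell+1}$ is uniform on the other $N-\ell$ codewords. Here $N-\ell\ge N/2$, because $N\ge\binom n2\ge n\ge4p$. So Lemma \ref{le:code} gives
\[
\E\bigl(|Q_\ell-\tr A|^2\bigm|\bc_1,\ldots,\bc_\ell\bigr)\le\frac2N\sum_{\bc\in\C}\bigl|\ep(\bc)A\,\ep(\bc)^*-\tr A\bigr|^2\le\frac4p.
\]
Hence $\E|Q_\ell-\tr A|\le2/\sqrt p$, and the first bound in (\ref{eq:A}) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

Let $0\le\ell<p$. By (\ref{eq:m}) and (\ref{eq:schur}) we have $\frac1m-\frac1r=Q_\ell-m$, that is,
\[
r-m=rm\,(Q_\ell-m),\qquad\text{where }|rm|\le\tfrac14 .
\]
Now split
\[
Q_\ell-m=\frac1p\sum_{j=1}^\ell\bigl((R_\ell)_{jj}-m\bigr)+\left(Q_\ell-\frac1p\tr R_\ell\right)-\frac{p-\ell}p\,m .
\]
Taking mean absolute values and using Lemma \ref{le:Q}, we get
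\begin{equation}\label{eq:rec}
e_{\ell+1}\le\frac14\left(e_\ell+\frac2{\sqrt p}+\tau+\frac{p-\ell}{2p}\right).
\end{equation}
We iterate this from $e_0=0$. As $\sum_{j\ge1}4^{-j}=\frac13$ and $\sum_{j\ge1}j4^{-j}=\frac49$,
\[
e_p\le\sum_{j=1}^p4^{-j}\left(\frac2{\sqrt p}+\tau+\frac j{2p}\right)\le\frac2{3\sqrt p}+\frac\tau3+\frac2{9p}\le\frac1{\sqrt p}+\tau .
\]
Finally, $s_{\mu_\C}(z)$ is the average of the diagonal entries of $R_p$, so $\E|s_{\mu_\C}(z)-m|\le e_p$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For all large $i$ we have $p_i\le n_i/4$, so Theorem \ref{thm:est} applies to $\C_i$. Its right side tends to zero, since $p_i\to\infty$ and $n_i/p_i\to\infty$. Lemma \ref{le:cont} now gives Theorem \ref{thm:main}, and with it Theorem \ref{thm:CKX}. \qed

We add a remark on the sampling. Theorem \ref{thm:CKX} is stated in \cite{CKX} for distinct codewords, while its proof there samples distinct elements of $\D=\ep(\C)$. The two can differ when $q$ is not prime, since $\ep$ need not be injective. Our proof covers both. Indeed, $\ep$ is a group homomorphism, so it carries the uniform measure on $\C$ to that on $\D$, and each $\chi_{ab}(\bc)$ depends only on $\ep(\bc)$. Hence Lemma \ref{le:code} and Section \ref{sec:est} hold with $\D$ and $\#\D$ in place of $\C$ and $N$.

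\section{Appendix: two standard facts}\label{sec:app}

Neither fact involves codes or matrices. The argument for the second is the one commonly used for resolvent convergence of operators, as in \cite[Theorem VIII.20]{RS}.

\begin{proof}[Proof of (\ref{eq:m})]
By conjugation we may take $z=y\sqrt{-1}$ with $y>0$. Since $\sigma$ is symmetric, $m=u\sqrt{-1}$, where the substitution $x=2\cos t$ gives
\[
u=\int\frac{y\dd\sigma(x)}{x^2+y^2}=\frac y{2\pi}\int_0^\pi\left(\frac{y^2+4}{y^2+4\cos^2t}-1\right)\mathrm{d}t=\frac{\sqrt{y^2+4}-y}2 .
\]
Thus $m(z+m)=-u(y+u)=-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:cont}]
Let $C_0(\R)$ be the space of continuous complex functions vanishing at infinity, with the supremum norm. Let $W$ be the closed linear span of the functions $f_z(t)=(t-z)^{-1}$, $z\in Z$. It contains $f_zf_w=(f_z-f_w)/(z-w)$ for distinct $z,w\in Z$, and also $f_z^2$, by letting $w\to z$. So $W$ is an algebra. It is closed under conjugation, since $\overline{f_z}=f_{\bar z}$, and each $f_z$ is injective and nowhere zero. By the Stone-Weierstrass theorem, $W=C_0(\R)$.

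Put $\Delta_i(f)=|\int f\dd\mu_i-\int f\dd\sigma|$. Since $\Delta_i(f)\le2\sup|f|$, the functions $f$ with $\E\Delta_i(f)\to0$ form a closed subspace of $C_0(\R)$. It contains every $f_z$, so it is the whole space.

Given $x\in\R$ and $\eta>0$, choose $f,g\in C_0(\R)$ with $0\le f\le\bo_{(-\infty,x]}$ and $0\le g\le\bo_{(x,\infty)}$ such that $\int f\dd\sigma\ge\SC(x)-\eta$ and $\int g\dd\sigma\ge1-\SC(x)-\eta$. This is possible because $\sigma$ has no atoms. From $\int f\dd\mu_i\le\mu_i((-\infty,x])\le1-\int g\dd\mu_i$ we get
\[
\bigl|\mu_i((-\infty,x])-\SC(x)\bigr|\le\eta+\Delta_i(f)+\Delta_i(g).
\]
As $\eta$ is arbitrary, the left side tends to zero in mean, and hence in probability.
\end{proof}

\section{Conclusion}\label{sec:con}

The semicircle law for linear codes follows from the orthonormality of the characters $\psi(c_a-c_b)$, $a<b$, and the recursion (\ref{eq:rec}). The proof suggests two questions.

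\begin{enumerate}
\item We stay at distance at least 2 from the real axis, and so we do not recover the polynomial rate for the spectral distribution obtained in \cite[Theorem 2]{CX}. Can an equally short recursion be run near the real axis?

\item If $N\ge2p$ and the inequality of Lemma \ref{le:code} holds with $K$ in place of $2$, then the term $2/\sqrt p$ in (\ref{eq:rec}) becomes $\sqrt{2K/p}$, and the semicircle law still follows when $K=o(p)$. Can one characterize the families of codes of dual distance 3 or 4 for which the law holds?
\end{enumerate}

\end{document}
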